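\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,bookmarks=false,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\lex}{{\operatorname{lex}}}
\newcommand{\LT}{\operatorname{LT}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dimv}{\dim_{\operatorname{v}}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\pp}{{\mathfrak p}}
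\newcommand{\qq}{{\mathfrak q}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\upto}{,\ldots,}
\newcommand{\gen}[1]{\langle{#1}\rangle}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\A}{{\bf A}}
\newcommand{\B}{{\bf B}}
\newcommand{\D}{{\bf D}}
\newcommand{\R}{{\bf R}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bS}{{\bf S}}

\begin{document}

\title{Gr\"obner bases and the valuative dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that a Gorenstein ring, not necessarily Noetherian, admits
  finite Gr\"obner bases if and only if it is stably coherent and the
  valuative dimension of each of its local rings equals the depth. The
  Gr\"obner ring conjecture is the special case of a valuation domain.
  For Gr\"obner bases in one variable, the Krull dimension takes the
  place of the valuative dimension. We then construct, for every
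  $d \ge 1$, a stably coherent domain over which finite Gr\"obner bases
  exist in~$d$ variables but not in $d+1$ variables. This disproves the
  remaining implication of Yengui's leading terms ideals conjecture.
\end{abstract}

\maketitle

\section*{Introduction}

In 2012 Lombardi, Schuster and Yengui~\cite{LSY} proved that a
valuation domain $\A$ has Krull dimension at most~$1$ if and only if
every finitely generated ideal of $\A[X]$ has a finite Gr\"obner basis.
Following~\cite{Y15}, call a ring {\em $n$-Gr\"obner} if finitely
generated ideals in~$n$ variables over it have finite lexicographic
Gr\"obner bases, and {\em Gr\"obner} if this holds for all~$n$.
Yengui~\cite{Y14} showed that valuation domains of dimension at most~$1$
are Gr\"obner, which is the lexicographic form of the Gr\"obner ring
conjecture. Pola and Yengui~\cite{PY} treated valuation rings with zero
divisors, and proved that Gr\"obner rings are stably coherent. Recently
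Zheng~\cite{Zheng} showed that over a Gr\"obner ring, finite Gr\"obner
bases exist for every rational monomial order. Irrational orders have
to be excluded, by an example of Yengui~\cite{Y21}.

Two questions remained. First, Noetherian rings of any dimension are
Gr\"obner, so one would like to know the general principle behind the
condition $\dim(\A) \le 1$. Second, Yengui's leading terms ideals
conjecture~\cite[Conjecture~225]{Y15} predicts that a coherent
$1$-Gr\"obner ring is Gr\"obner. This is the only implication of that
conjecture left open by~\cite{Y21} and~\cite{Zheng}. It is known for
coherent valuation rings, and it fails without coherence~\cite{LLZ}.

The main result of this paper, Theorem~\ref{tMain}, answers the first
question for Gorenstein rings and for the finitely presented algebrasover them. Here ``Gorenstein'' has its non-Noetherian meaning (see
Section~\ref{sGorenstein}), which includes all Pr\"ufer domains and all
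coherent rings of finite weak global dimension. For a stably coherent
Gorenstein ring $\A$ we obtain
\begin{align*}
  \A \text{ is $1$-Gr\"obner} \quad &\Longleftrightarrow \quad
  \dim(\A_\pp) = \dep(\A_\pp) \text{ for all } \pp \in \Spec(\A), \\
  \A \text{ is Gr\"obner} \quad &\Longleftrightarrow \quad
  \dimv(\A_\pp) = \dep(\A_\pp) \text{ for all } \pp \in \Spec(\A),
\end{align*}
where $\dimv$ is the valuative dimension, and a similar criterion for
each number of variables in between. So the number~$1$ in the Gr\"obner
ring conjecture is the depth of a valuation domain, and the dimension
that occurs in it is really the valuative one.

The gap between the two criteria is the gap between
Lombardi's~\cite{Lombardi} description of the Krull dimension by the
lexicographic order and Kemper and Yengui's~\cite{KY} description of
the valuative dimension by a graded order. This points to a negative
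answer to the second question, which we give in
Theorem~\ref{tExample}: for every $d \ge 1$ there is a stably coherent
Gorenstein domain that is $d$-Gr\"obner but not $(d+1)$-Gr\"obner. So
the conjecture is false, and it remains false if one variable is
replaced by any fixed number of variables.

The paper contains some further results.
\begin{itemize}
\item An arbitrary ring is Gr\"obner if and only if finitely generated
  subalgebras of finitely presented algebras over it are finitely
  presented (Corollary~\ref{cGeneral}).
\item Over a stably coherent ring, the lexicographic order in~$n$
  variables controls all rational orders in the same~$n$ variables
  (Proposition~\ref{pTorsion}). The reduction in~\cite{Zheng}
  needs~$2n$ variables.
\item For stably coherent Gorenstein rings whose local rings have depth
  at most~$d$, the conjecture becomes true if one tests $d+1$ variables
  (Theorem~\ref{tMain}\eqref{tMainC}). This number is optimal.
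\item Kemper and Trung's~\cite{KT} description of the Krull dimension
  of a Noetherian ring, which fails for general rings~\cite{KY}, holds
  for rational orders over all Gorenstein Gr\"obner rings
  (Corollary~\ref{cKrull}).
\end{itemize}

Several of our tools are adapted from elsewhere. Bounded torsion is a
basic finiteness condition in rigid geometry~\cite{FGK}, and the way we
bound torsion by an $\Ext$ module is modelled on annihilator theorems
for local cohomology such as~\cite{Faltings}. Coherent Gorenstein rings
were studied by Hummel and Marley~\cite{HuM}. Our examples are unions
of monoidal transforms along a valuation, a type of ring considered in
the regular case by Shannon~\cite{Shannon}.

\section{Preliminaries} \label{sPreliminaries}

All rings are commutative with unity. We work in classical mathematics,
so the hypothesis of strong discreteness made in~\cite{Y15} is vacuous.

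A monomial order~$<$ on~$n$ variables is {\em rational} if there is a
matrix $W \in \NN^{n \times n}$ of rank~$n$ such that $X^e < X^f$ if
and only if $W e <_\lex W f$. It is {\em graded} if the first row of
$W$ is positive. In the lexicographic order, $X_1 > \cdots > X_n$. The
leading term of a polynomial is its largest term, including the
coefficient. For an ideal $I \subseteq \A[X_1 \upto X_n]$, the leading
terms of its elements generate an ideal $\LT_<(I)$, and a {\em
  Gr\"obner basis} is a subset of $I$ whose leading terms generate
$\LT_<(I)$. By the usual division process, each $F \in I$ is then a sum
of products of a term and a basis element, none of which involves a
monomial larger than the leading monomial of $F$. In particular, if
$\LT_\lex(I)$ is finitely generated, then so are the elimination ideals
$I \cap \A[X_i \upto X_n]$.

The {\em valuative dimension} $\dimv(\A)$ of a domain is the supremum
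of the Krull dimensions of the rings between $\A$ and its field of
fractions. For an arbitrary ring it is the supremum of the
$\dimv(\A/\pp)$ with $\pp$ prime. Elements $a_1 \upto a_n$ are {\em
  $<$-dependent} if they are a zero of a polynomial whose smallest
monomial has coefficient~$1$. We will use the following two results.

\begin{theorem}[Lombardi~\cite{Lombardi}, Kemper and
  Yengui~\cite{KY}] \label{tDependence}
  Let $\A$ be a ring and~$<$ a rational monomial order on~$n$
  variables. Then
  \[
    \dimv(\A) < n \ \Longrightarrow \ \text{any~$n$ elements of $\A$
      are $<$-dependent} \ \Longrightarrow \ \dim(\A) < n.
  \]
  The first implication is an equivalence if~$<$ is graded, and the
  second if~$<$ is lexicographic.
\end{theorem}

\begin{theorem}[see {\cite[\S30]{Gilmer}}] \label{tJaffard}
  For a ring $\A$ and $d \in \NN$, we have $\dimv(\A) \le d$ if and
  only if $\dim\bigl(\A[X_1 \upto X_m]\bigr) \le d + m$ for all~$m$,
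  and also if and only if this inequality holds for one $m \ge d$.
\end{theorem}

A ring $\bS$ is {\em coherent} if its finitely generated ideals are
finitely presented, and {\em stably coherent} if all
$\bS[X_1 \upto X_n]$ are coherent. Over a coherent ring, the finitely
presented modules form an abelian category. They have finitely
generated annihilators, resolutions by finitely generated free modules,
and finite filtrations with cyclic finitely presented quotients. For
such a module $M$, the modules $\Ext^i(M,\bS)$ are finitely presented
and commute with localization. For all this see~\cite{Glaz}.

The {\em grade} of a proper ideal $J = \gen{x_1 \upto x_r}$ of $\bS$ is
the least~$i$ such that the Koszul cohomology $H^i(x_1 \upto x_r;\bS)$
is nonzero. It depends only on $J$ and is at most~$r$. The {\em depth}
of a local ring is the supremum of the grades of its finitely generated
proper ideals. The following facts about finitely generated proper
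ideals are standard (see \cite{Alfonsi}, \cite[Section~7.1]{Glaz} and
\cite[Section~2]{HaM}).
\begin{enumerate}
\item[(G1)] If $J' \subseteq \sqrt{J}$, then $\grade(J') \le \grade(J)$.
\item[(G2)] If $\bS$ is coherent and $N \ne 0$ is finitely presented,
  then the least~$i$ with $\Ext^i(N,\bS) \ne 0$ exists and equals
  $\grade\bigl(\Ann(N)\bigr)$.
\item[(G3)] If $\bS$ is local, then $\dep(\bS) \le \dim(\bS)$.
\end{enumerate}

\section{Bounded torsion} \label{sTorsion}

A module $M$ over a ring $\bS$ has {\em bounded $f$-torsion}, for
$f \in \bS$, if the ascending chain of submodules $(0 :_M f^e)$ becomes
stationary. This property passes to extensions of modules. So if $\bS$
is coherent, it holds for all finitely presented modules if and only if
the ideal $J : f^\infty = \bigcup_e (J : f^e)$ is finitely generated
for every finitely generated ideal $J$.

\begin{proposition} \label{pTorsion}
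  For a stably coherent ring $\A$ and $n \ge 1$, the following are
  equivalent.
  \begin{enumerate}
  \item \label{pTa} $\A$ is $n$-Gr\"obner.
  \item \label{pTb} For every rational monomial order~$<$ and every
    finitely generated ideal $I \subseteq \A[X_1 \upto X_n]$, the ideal
    $\LT_<(I)$ is finitely generated.
  \item \label{pTc} Every finitely presented module over
    $\A[T,X_2 \upto X_n]$ has bounded $T$-torsion.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Given $w \in \NN^n$, we grade $\bP := \A[T,X_1 \upto X_n]$ by
  $\deg(T) = 1$ and $\deg(X_i) = w_i$. If $J \subseteq \bP$ is a
  homogeneous ideal and $I$ is its image under $T \mapsto 1$, then for
  homogeneous $F \in \bP$ we have
  \begin{equation} \label{eqSat}
    F \in J : T^\infty \quad \Longleftrightarrow \quad F|_{T=1} \in I.
  \end{equation}

  Clearly \eqref{pTb} implies~\eqref{pTa}. Assume~\eqref{pTa}, take
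  $w = (1,0 \upto 0)$, and let $J_0 \subseteq \A[T,X_2 \upto X_n]$ be a
  finitely generated ideal. Homogenize its generators by means
  of~$X_1$, let $J \subseteq \bP$ be the ideal they generate, and let
  $I$ be as above. Division by a finite lexicographic Gr\"obner basis
  of $I$ does not raise the degree in~$X_1$. So by~\eqref{eqSat}, the
  homogenizations of the basis elements by means of~$T$ generate
  $J : T^\infty$. Hence $J : T^\infty = J : T^e$ for some~$e$. If
  $F \in J_0 : T^\infty$, then $F$ is the image under $X_1 \mapsto 1$ of
  a homogeneous element of $J : T^\infty$, so $T^e F \in J_0$. This
  proves~\eqref{pTc}.

  Now assume~\eqref{pTc}. Let $\ini_w(I)$ be the ideal generated by the
  forms of highest $w$-degree of the elements of $I$. Every nonzero
  $w$-homogeneous element of $\ini_w(I)$ is such a form. It follows
  that $\LT_<(I)$ is obtained from $I$ by applying the operations
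  $\ini_w$ successively, with~$w$ running through the rows of a matrix
  defining~$<$. So it suffices to show that $\ini_w(I)$ is finitely
  generated whenever $I$ is. Let $J \subseteq \bP$ be generated by the
  homogenizations of finitely many generators of $I$.
  By~\eqref{eqSat}, $\ini_w(I)$ is the image of $J : T^\infty$ under
  $T \mapsto 0$. Since $\bP$ is coherent, it is enough to show that the
  $T$-torsion submodule $N$ of $M := \bP/J$ is killed by a power
  of~$T$.

  Let $\nn$ be the ideal generated by~$T$ and the~$X_i$ with $w_i > 0$.
  For each such~$i$, the module $M/(X_i - 1) M$ has bounded $T$-torsion
  by~\eqref{pTc}. A homogeneous element of $M$ that lies in
  $(X_i - 1) M$ is killed by a power of~$X_i$, as one sees by comparing
  highest and lowest degrees in $M[X_i^{-1}]$. So for some~$e$ we have
  $T^e N \subseteq H^0_\nn(M)$, where $H^*_\nn$ is the \v{C}ech
  cohomology with respect to the generators of~$\nn$.

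  Choose a resolution $F_\bullet$ of $M$ by finitely generated graded
  free modules. All $H^i_\nn(\bP)$ are concentrated in negative degrees,
  and $H^i_\nn$ vanishes on every module for $i > n+1$. Splitting the
  resolution into short exact sequences, we see that $H^0_\nn(M)$
  vanishes in every degree in which the $H^i_\nn(F_i)$ with $i \le n+1$
  vanish, so in all large degrees. As $M$ lives in nonnegative degrees,
  a power of~$T$ kills $H^0_\nn(M)$, and hence a power of~$T$ kills
  $N$.
\end{proof}

This gives a description of Gr\"obner rings that does not mention
monomial orders. It includes the theorem of Pola and Yengui on stable
coherence.

\begin{corollary} \label{cGeneral}
  For any ring $\A$, the following are equivalent.
  \begin{enumerate}
  \item \label{cGa} $\A$ is Gr\"obner.
  \item \label{cGb} Every finitely generated subalgebra of a finitely
    presented $\A$-algebra is finitely presented.
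  \item \label{cGc} $\A$ is stably coherent, and every finitely
    presented module over any $\bS = \A[X_1 \upto X_n]$ has bounded
    $f$-torsion for all $f \in \bS$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The ideal of relations of finitely many elements of a finitely
  presented algebra is an elimination ideal of a finitely generated
  ideal, so \eqref{cGa} implies~\eqref{cGb}. Assume~\eqref{cGb} and let
  $J = \gen{g_1 \upto g_r} \subseteq \bS$. Then the kernel of
  $\bS[Y_1 \upto Y_r] \to \bS[T]$, $Y_i \mapsto g_i T$, is finitely
  generated. Its part of degree one is the module of syzygies of
  the~$g_i$, so $\bS$ is coherent. Moreover, $\bS/(J : f^\infty)$ is a
  subalgebra of $(\bS/J)[f^{-1}]$, so $J : f^\infty$ is finitely
  generated. Finally, \eqref{cGc} implies~\eqref{cGa} by
  Proposition~\ref{pTorsion}.
\end{proof}

\section{Gorenstein rings} \label{sGorenstein}

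For a prime ideal $\pp$ of a coherent ring $\bS$, set
\[
  \delta(\pp) := \sup\bigl\{i \mid \Ext^i(M,\bS)_\pp \ne 0 \text{ for
    some finitely presented } M\bigr\}.
\]
This number depends only on $\bS_\pp$, and $\pp \subseteq \qq$ implies
$\delta(\pp) \le \delta(\qq)$. We call $\bS$ {\em Gorenstein} if it is
coherent and $\delta(\pp) < \infty$ for all~$\pp$. For Noetherian rings
this is the usual notion. If $\bS$ is coherent and $\bS_\pp$ has finite
weak global dimension, then minimal free resolutions show that
$\delta(\pp)$ equals this dimension. In particular, $\delta(\pp) = 1$
for each nonzero prime of a Pr\"ufer domain.

The next two lemmas extend familiar Noetherian facts
(compare~\cite{HuM}). We prove them in the form in which they are
needed.

\begin{lemma} \label{lBass}
  If $\bS$ is Gorenstein, then $\delta(\pp) = \dep(\bS_\pp)$ for all
  $\pp \in \Spec(\bS)$.
\end{lemma}

\begin{proof}
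  We may assume that $\bS$ is local with maximal ideal~$\pp$. Set
  $d := \delta(\pp)$. By~(G2), $\dep(\bS) \le d$. Choose a finitely
  presented $M$ with $E := \Ext^d(M,\bS) \ne 0$, write
  $\Ann(E) = \gen{x_1 \upto x_r}$, and let~$g$ be the grade of this
  ideal. We show that $g \ge d$.

  Let $F_\bullet$ be a resolution of $M$ by finitely generated free
  modules, let $K$ be the Koszul complex of the~$x_i$, placed in
  cohomological degrees $-r \upto 0$, and set
  $C := \Hom(F_\bullet,\bS) \otimes K$. The modules $H^q(C)$ are
  finitely presented and killed by the~$x_i$. They vanish for $q > d$,
  and $H^d(C) = E$. The dual complex $\Hom(C,\bS)$ computes the Koszul
  cohomology of $M$, so it has no cohomology in negative degrees.

  Fix $s > 2d + 1$ and let $C'$ arise from $C$ by replacing the terms of
  degree $> s$ by zero. This is a bounded complex of finitely generated
  free modules, so there is a spectral sequence
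  \[
    E_2^{p,-q} = \Ext^p\bigl(H^q(C'),\bS\bigr) \ \Longrightarrow \
    H^{p-q}\bigl(\Hom(C',\bS)\bigr).
  \]
  By (G1) and~(G2), a nonzero term has either $q \le d$ and $p \ge g$,
  or else $q = s$ and $p \le d$. Terms of the second kind have total
  degree less than $-d-1$. So the nonzero term
  $E_2^{g,-d} = \Ext^g(E,\bS)$ is neither the source nor the target of a
  nonzero differential. Since $g - d > -s$, we obtain
  $H^{g-d}\bigl(\Hom(C,\bS)\bigr) \ne 0$. Therefore $g \ge d$.
\end{proof}

\begin{lemma} \label{lPolynomial}
  Let $\A$ be a stably coherent Gorenstein ring. Then
  $\bS := \A[X_1 \upto X_m]$ is Gorenstein. If a prime $\fP \subset \bS$
  lies over $\pp \subset \A$ and has height~$h$ in the fiber
  $(\A_\pp/\pp \A_\pp)[X_1 \upto X_m]$, then
  $\delta(\fP) = \delta(\pp) + h$.
\end{lemma}

\begin{proof}
  By induction we may assume $\bS = \A[X]$, and also that $\A$ is local
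  with maximal ideal~$\pp$. Set $d := \delta(\pp)$. A finitely presented
  $\bS$-module $M$ is countably presented over $\A$, so it is the direct
  limit of a sequence of finitely presented $\A$-modules $M_j$. Since
  $\bS$ is free over $\A$, we have $\Ext_\A^i(M_j,\bS) = 0$ for $i > d$.
  The exact sequences
  \[
    0 \to \bigoplus_j M_j \to \bigoplus_j M_j \to M \to 0, \qquad 0 \to
    \bS \otimes_\A M \to \bS \otimes_\A M \to M \to 0
  \]
  now give $\Ext_\A^i(M,\bS) = 0$ for $i > d+1$ and then
  $\Ext_\bS^i(M,\bS) = 0$ for $i > d+2$. So $\bS$ is Gorenstein, and by
  Lemma~\ref{lBass} it remains to compute the depth of $\bS_\fP$.

  Let $J$ run through the finitely generated proper ideals of $\A$. By
  faithful flatness, $J \bS_\fP$ has the same grade as $J$. If
  $\fP = \pp \bS$, every finitely generated proper ideal of $\bS_\fP$
  lies in some $J \bS_\fP$, so the depth is~$d$. Otherwise
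  $\fP = \pp \bS + G \bS$ with $G$ monic, and every such ideal lies in
  some $J \bS_\fP + G \bS_\fP$. The Koszul cohomology modules of
  $J \bS_\fP$ are localizations of modules $H[X]$ with $H$ finitely
  generated over $\A$, so $G$ acts injectively on them. By the long
  exact Koszul sequence and Nakayama's lemma, adjoining $G$ raises the
  grade by exactly one. So the depth is $d+1$.
\end{proof}

We come to the central step, which turns bounded torsion into a
condition on prime ideals. One direction rests on the following
observation. Let $M$ be finitely presented over a coherent ring $\bS$,
and let~$f$ be an element of a prime~$\qq$. Then
\begin{equation} \label{eqJump}
  (0 :_M f) = 0 \ \text{ and } \ \Ext^d(M,\bS)_\qq \ne 0 \quad
  \Longrightarrow \quad \delta(\qq) > d.
\end{equation}
Indeed, the cokernel of~$f$ on $\Ext^d(M,\bS)_\qq$ is nonzero by
Nakayama's lemma, and it embeds into $\Ext^{d+1}(M/fM,\bS)_\qq$.

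\begin{lemma} \label{lKey}
  Let $\bS$ be a Gorenstein ring, $J \subseteq \bS$ a finitely generated
  ideal, and $f \in \bS$. The following are equivalent.
  \begin{enumerate}
  \item \label{lKa} Every finitely presented $\bS/J$-module has bounded
    $f$-torsion.
  \item \label{lKb} If $J \subseteq \pp \subset \qq$ with $\pp$, $\qq$
    prime and $f \in \qq \setminus \pp$, then
    $\delta(\pp) < \delta(\qq)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Assume~\eqref{lKa}, and let $\pp$ and $\qq$ be as in~\eqref{lKb}. By
  Lemma~\ref{lBass} there is a finitely generated ideal $J'$ with
  $J \subseteq J' \subseteq \pp$ such that $J' \bS_\pp$ has grade
  $d := \delta(\pp)$. The module $M := \bS/(J' : f^\infty)$ is finitely
  presented and $M_\pp = (\bS/J')_\pp$. So $\Ext^d(M,\bS)$ is nonzero
  at~$\pp$ by~(G2), hence also at~$\qq$, and \eqref{eqJump} gives
  $\delta(\qq) > d$.

  Conversely, assume~\eqref{lKb} and suppose that a finitely presented
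  $\bS/J$-module $M$ has unbounded $f$-torsion. Then the finitely
  presented modules
  \[
    T_e := f^e M \cap (0 :_M f) \cong (0 :_M f^{e+1})/(0 :_M f^e)
  \]
  form a descending chain, and all are nonzero. So the union of their
  annihilators is a proper ideal, which contains $J$ and~$f$. Choose a
  prime~$\qq$ minimal over it and localize at~$\qq$. Now $\bS$ is local,
  the $T_e$ are still nonzero, and~$\qq$ is the radical of
  $\bigcup_e \Ann(T_e)$. Set $d := \delta(\qq)$.

  By~\eqref{lKb}, every prime in the support of $\Ext^d(M,\bS)$
  contains~$f$. So some power~$f^c$ kills $\Ext^d(M,\bS)$. By
  Lemma~\ref{lBass} there is a finitely generated ideal
  $L \subseteq \qq$ of grade~$d$, and by the choice of~$\qq$, a power of
  $L$ kills $T_e$ for some~$e$. Consider
  \[
    N := f^e M \cap (0 :_M f^{c+1}), \qquad \text{so that} \quad f^c N
    = T_{e+c}.
  \]
  The successive quotients of the filtration of $N$ by the submodules
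  $(0 :_N f^i)$ embed into $T_e$. So a power of $L$ kills $N$, and by
  (G1) and~(G2) we have $\Ext^i(N',\bS) = 0$ for all $i < d$ and all
  finitely generated submodules $N' \subseteq N$.

  Since $\Ext^{d+1}(-,\bS)$ vanishes on finitely presented modules,
  $\Ext^d(N,\bS)$ is a quotient of $\Ext^d(M,\bS)$ and is therefore
  killed by~$f^c$. The factorization
  $N \twoheadrightarrow f^c N \hookrightarrow N$ of the multiplication
  by~$f^c$ induces maps
  \[
    \Ext^d(N,\bS) \twoheadrightarrow \Ext^d(f^c N,\bS) \hookrightarrow
    \Ext^d(N,\bS).
  \]
  The first is surjective since $\Ext^{d+1}(N/f^c N,\bS) = 0$, and the
  second is injective since $\Ext^{d-1}\bigl((0 :_N f^c),\bS\bigr) = 0$.
  Their composite is zero, so $\Ext^d(f^c N,\bS) = 0$. Thus
  $\Ext^i(T_{e+c},\bS) = 0$ for all~$i$. This contradicts~(G2).
\end{proof}

\section{The valuative dimension} \label{sVdim}

We can now prove the main result. By Corollary~\ref{cGeneral}, stable
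coherence is necessary for being Gr\"obner, so parts~\eqref{tMainB}
and~\eqref{tMainD} lose nothing by assuming it for the ring in question.

\begin{theorem} \label{tMain}
  Let $\A$ be a stably coherent Gorenstein ring.
  \begin{enumerate}
  \item \label{tMainA} For $m \ge 0$, the ring $\A$ is $(m+1)$-Gr\"obner
    if and only if
    \[
      \dim\bigl(\A_\pp[X_1 \upto X_m]\bigr) = \dep(\A_\pp) + m \quad
      \text{for all } \pp \in \Spec(\A).
    \]
  \item \label{tMainB} $\A$ is Gr\"obner if and only if
    $\dimv(\A_\pp) = \dep(\A_\pp)$ for all $\pp \in \Spec(\A)$.
  \item \label{tMainC} If $\dep(\A_\pp) \le d$ for all~$\pp$ and $\A$ is
    $(d+1)$-Gr\"obner, then $\A$ is Gr\"obner.
  \item \label{tMainD} Let $J \subseteq \A$ be a finitely generated
    ideal. Then $\A/J$ is Gr\"obner if and only if
    \[
      \dimv(\A_\qq/\pp \A_\qq) \le \dep(\A_\qq) - \dep(\A_\pp)
    \]
    for all primes with $J \subseteq \pp \subseteq \qq$.
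  \end{enumerate}
\end{theorem}

Since polynomial rings over $\A$ satisfy the hypothesis again,
part~\eqref{tMainD} covers all finitely presented $\A$-algebras,
whatever their singularities.

\begin{proof}
  We use Lemmas~\ref{lBass} and~\ref{lPolynomial} throughout. Set
  $\B := \A[X_1 \upto X_m]$, and let $J \subseteq \A$ be a finitely
  generated ideal. Then $\A/J$ is stably coherent. We claim that
  \begin{equation} \label{eqClaim}
    \A/J \text{ is $(m+1)$-Gr\"obner} \quad \Longleftrightarrow \quad
    \delta \text{ is strictly increasing on } V(J \B),
  \end{equation}
  where $V(J \B)$ is the set of primes of $\B$ containing $J$. By
  Proposition~\ref{pTorsion}, the left side means that finitely
  presented $(\B/J\B)[T]$-modules have bounded $T$-torsion. If this
  holds, then letting~$T$ act as any $f \in \B$ shows that finitely
  presented $\B/J\B$-modules have bounded $f$-torsion. So the right side
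  holds by Lemma~\ref{lKey}.

  Conversely, assume the right side. Let $\fP \subset \fQ$ be primes of
  $\B[T]$ containing $J$, with $T \in \fQ \setminus \fP$, and let
  $\fP' \subseteq \fQ'$ be their contractions to $\B$. Then
  $\delta(\fQ) = \delta(\fQ') + 1$. If $\fP' \ne \fQ'$, then
  $\delta(\fP) \le \delta(\fP') + 1 \le \delta(\fQ')$. If $\fP' = \fQ'$,
  then $\fP = \fQ'[T]$ and $\delta(\fP) = \delta(\fQ')$. In both cases
  $\delta(\fP) < \delta(\fQ)$, so Lemma~\ref{lKey} yields the left side.
  This proves~\eqref{eqClaim}.
  \begin{enumerate}
  \item[\eqref{tMainA}] By~(G3), the inequality ``$\ge$'' always holds
    in the asserted formula. On the primes of $\A_\pp[X_1 \upto X_m]$,
    the function~$\delta$ takes values between~$0$ and
    $\delta(\pp) + m$. So if~$\delta$ is strictly increasing on
    $\Spec(\B)$, the formula holds. Conversely, assume the formula, and
    let $\fP \subset \B$ lie over~$\pp$ with height~$h$ in the fiber.
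    The fiber contains a chain of length $m - h$ ascending from $\fP$,
    so
    \[
      \hgt(\fP) \le \delta(\pp) + h = \delta(\fP) \le \hgt(\fP),
    \]
    the last step by~(G3). Thus~$\delta$ equals the height on
    $\Spec(\B)$, and is strictly increasing. Now apply~\eqref{eqClaim}
    with $J = 0$.
  \item[\eqref{tMainB}] This follows from~\eqref{tMainA} and
    Theorem~\ref{tJaffard}, since
    $\dep(\A_\pp) \le \dim(\A_\pp) \le \dimv(\A_\pp)$.
  \item[\eqref{tMainC}] The formula in~\eqref{tMainA} holds with
    $m = d \ge \dep(\A_\pp)$. So $\dimv(\A_\pp) = \dep(\A_\pp)$ by
    Theorem~\ref{tJaffard}, and \eqref{tMainB} applies.
  \item[\eqref{tMainD}] Write $\D := \A_\qq/\pp \A_\qq$. The primes of
    $\D[X_1 \upto X_m]$ correspond to primes in $V(J \B)$ on
    which~$\delta$ takes values between $\delta(\pp)$ and
    $\delta(\qq) + m$. So if $\A/J$ is Gr\"obner, then \eqref{eqClaim}
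    and Theorem~\ref{tJaffard} give
    $\dimv(\D) \le \delta(\qq) - \delta(\pp)$. Conversely, assume these
    inequalities. Let $\fP \subsetneq \fQ$ in $V(J \B)$ lie over
    $\pp \subseteq \qq$, with heights~$h$ and~$h'$ in their fibers. We
    can continue this chain by~$h$ steps downwards and by $m - h'$ steps
    upwards within the fibers. Therefore
    \[
      h + 1 + m - h' \le \dim\bigl(\D[X_1 \upto X_m]\bigr) \le
      \delta(\qq) - \delta(\pp) + m,
    \]
    which says that $\delta(\fP) < \delta(\fQ)$. By~\eqref{eqClaim},
    $\A/J$ is Gr\"obner. \qedhere
  \end{enumerate}
\end{proof}

We give three applications. The first is immediate from
Theorem~\ref{tDependence} and~(G3). It expresses the existence of
Gr\"obner bases by relations between elements of the coefficient ring.

\begin{corollary} \label{cDependence}
  A stably coherent Gorenstein ring $\A$ is $1$-Gr\"obner if and only
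  if, for every prime~$\pp$, any $\dep(\A_\pp) + 1$ elements of $\A_\pp$
  are dependent for the lexicographic order. It is Gr\"obner if and only
  if they are dependent for the graded reverse lexicographic order.
\end{corollary}

The second is a new proof of the Gr\"obner ring conjecture for rational
orders.

\begin{corollary}[compare \cite{LSY,Y14,Zheng}] \label{cPruefer}
  For a Pr\"ufer domain $\A$, it is equivalent that $\A$ is
  $1$-Gr\"obner, that $\dim(\A) \le 1$, and that finitely generated
  polynomial ideals over $\A$ have finite Gr\"obner bases for all
  rational monomial orders.
\end{corollary}

\begin{proof}
  Pr\"ufer domains are stably coherent \cite[Corollary~7.3.4]{Glaz}. For
  $\pp \ne 0$, the ring $\A_\pp$ has depth~$1$, and
  $\dimv(\A_\pp) = \dim(\A_\pp)$ since it is a valuation domain. Now use
  Theorem~\ref{tMain} and Proposition~\ref{pTorsion}.
\end{proof}

The third shows that for Gorenstein rings, the existence of Gr\"obner
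bases can replace the Noetherian hypothesis in basic results of
dimension theory.

\begin{corollary} \label{cKrull}
  Let $\A$ be a Gorenstein Gr\"obner ring. Then $\dimv(\A) = \dim(\A)$.
  For any rational monomial order~$<$ on~$n$ variables, $\dim(\A) < n$
  holds if and only if any~$n$ elements of $\A$ are $<$-dependent.
  Moreover, a prime that is minimal over an ideal with~$r$ generators
  has height at most~$r$.
\end{corollary}

\begin{proof}
  By Corollary~\ref{cGeneral} and Theorem~\ref{tMain}\eqref{tMainB},
  $\dimv(\A_\pp) = \dim(\A_\pp) = \dep(\A_\pp)$ for all~$\pp$. This
  gives the first assertion, and the second follows by
  Theorem~\ref{tDependence}. If~$\pp$ is minimal over an ideal with~$r$
  generators, then $\dep(\A_\pp) \le r$ by~(G1).
\end{proof}

\section{The number of variables} \label{sExample}

By Theorem~\ref{tMain}, we can separate $1$-Gr\"obner rings from
Gr\"obner rings by finding a suitable ring whose valuative dimension
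exceeds its Krull dimension. Many rings with this last property are
known, recently even factorial ones~\cite{TVN}. The difficulty is to
make the ring stably coherent as well. We will blow up a regular local
ring infinitely often, in such a way that every module is eventually
Tor-independent of the blow-ups, while one divisorial valuation stays
centered at the closed point forever.

Fix a countable field~$k$ and an integer $d \ge 1$. Let
$K := k(x_0 \upto x_d)$, and let~$v$ be the valuation on $K$ given by
the order of vanishing at the origin. The residues of
$x_1/x_0 \upto x_d/x_0$ with respect to~$v$ are algebraically
independent over~$k$. By a {\em system} we mean an integer $q \ge 0$
together with a finite sequence $F$ of polynomials in
$K[X_1 \upto X_q]$. Enumerate all systems as $F_0,F_1,\ldots$, beginning
with $F_0 = (x_1 \upto x_d)$ and $q = 0$.

We construct Noetherian Gorenstein local domains
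$\R_0 \subseteq \R_1 \subseteq \cdots \subseteq K$ of dimension $d+1$,
with maximal ideals $\mm_j$, such that $\R_j = k + \mm_j$ and~$v$ is
positive on $\mm_j$. Along with them we choose elements
$y_j,z_j \in \mm_j$. The ring $\R_0$ is the localization of
$k[x_0 \upto x_d]$ at the origin.

Suppose that $\R_j$ and $y_0 \upto y_{j-1}$ have been constructed. Call
a system $F$ {\em active at stage~$j$} if it is one of $F_0 \upto F_j$
and has coefficients in $\R_j$, or if $q = 0$ and $F$ is a (possibly
empty) subsequence of $(y_0 \upto y_{j-1})$. There are finitely many
active systems, and they will remain active at all later stages. For
each of them set
\[
  M_j(F) := \R_j[X_1 \upto X_q]/\gen{F},
\]
and let $\Gamma_j(F) \subseteq M_j(F)$ be the submodule of elements
killed by a power of $\mm_j$. Let $\Pi_j$ be the finite set of those
associated primes of the modules $M_j(F)$ that do not contain $\mm_j$.
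Each of them is a prime of the relevant ring $\R_j[X_1 \upto X_q]$, and
the zero ideal of $\R_j$ is among them. We make four choices.
\begin{enumerate}
\item[(C1)] Choose $r \ge 1$ such that $\mm_j^r$ kills all
  $\Gamma_j(F)$. Choose a nonzero $a \in \mm_j^r$ that lies in every
  $\fP \in \Pi_j$ with $\fP \cap \R_j \ne 0$.
\item[(C2)] By prime avoidance, choose $z_j \in \mm_j^r$ with
  $v(z_j) > v(a)$ that lies in no $\fP \in \Pi_j$.
\item[(C3)] Consider the pairs $\fP \subset \fQ$ of primes with
  $\fP \in \Pi_j$, $\mm_j \subseteq \fQ$ and $\hgt(\fQ/\fP) = 1$. There
  are finitely many, since $\fQ$ is minimal over the ideal generated by
  $\fP$ and $\mm_j$. For each pair,
  $\D := \bigl(\R_j[X_1 \upto X_q]/\fP\bigr)_\fQ$ is a one-dimensional
  Noetherian local domain in which $z_j \ne 0$. Choose
  $s > \max\{r,v(a)\}$ such that $\mm_j^s \D \subseteq z_j \D$ for all
  these $\D$.
\item[(C4)] Choose $y_j \in a + \mm_j^s$ outside all nonmaximal
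  associated primes of the rings $\R_j/\gen{F,z_j}$, where $F$ runs
  through the subsequences of $(y_0 \upto y_{j-1})$. This is possible by
  the coset form of prime avoidance \cite[Theorem~124]{Kaplansky}, since
  none of these primes contains $\mm_j^s$.
\end{enumerate}
Then $v(y_j) = v(a) < v(z_j)$. Since $\R_j$ is Cohen--Macaulay of
dimension at least~$2$, taking $F$ empty in~(C4) shows that $z_j,y_j$ is
a regular sequence. So with $u_j := z_j/y_j$ we have
$\R_j[u_j] \cong \R_j[U]/\gen{y_j U - z_j}$. We define
\[
  \R_{j+1} := \R_j[u_j]_{\gen{\mm_j,u_j}}.
\]
This is a hypersurface in a Gorenstein local ring of dimension $d+2$,
and $v(u_j) > 0$, so $\R_{j+1}$ has all the required properties.
Finally, let $\R := \bigcup_j \R_j$. It is a local domain with maximal
ideal $\mm = \bigcup_j \mm_j$ and residue field~$k$.

\begin{theorem} \label{tExample}
  The ring $\R$ has the following properties.
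  \begin{enumerate}
  \item \label{tEa} $\R$ is stably coherent and Gorenstein, and
    $\dep(\R) = d$.
  \item \label{tEb} For every prime $\pp \ne \mm$ there is an~$i$ such
    that $\R_\pp = (\R_j)_{\pp \cap \R_j}$ for all $j \ge i$. In
    particular, $\R_\pp$ is Noetherian.
  \item \label{tEc} $\dim\bigl(\R[X_1 \upto X_{d-1}]\bigr) = 2d - 1$.
  \item \label{tEd} $\R$ is $d$-Gr\"obner but not $(d+1)$-Gr\"obner. In
    fact, the ideal
    \[
      I := \gen{x_0 X_0 - 1, \ x_0 X_1 - x_1 \upto \ x_0 X_d - x_d}
      \subseteq \R[X_0 \upto X_d]
    \]
    has no finite Gr\"obner basis for the lexicographic order with
    $X_0 > \cdots > X_d$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  \begin{enumerate}
  \item[\eqref{tEa}] Let $F$ be active at stage~$j$. Write
    $M := M_j(F)$, $\Gamma := \Gamma_j(F)$, $N := M/\Gamma$ and
    $G := y_j U - z_j$. The associated primes of $N$ lie in $\Pi_j$, so
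    by~(C2), $z_j$ acts injectively on $N$. Looking at lowest
    coefficients, we see that $G$ acts injectively on $N[U]$. On the
    other hand, $G$ kills $\Gamma[U]$, since $y_j,z_j \in \mm_j^r$. So
    the sequence
    \[
      0 \to \Gamma[U] \to M[U]/G M[U] \to N[U]/G N[U] \to 0
    \]
    is exact. The variable $U$ acts injectively on the left term. It also
    does on the right term: if $U b = G b'$ with $b,b' \in N[U]$, then
    $z_j b'(0) = 0$, so $b' = U b''$ and $b = G b''$. Since $M_{j+1}(F)$
    is a localization of the middle term, $u_j$ acts injectively on it.
    Hence
    \begin{equation} \label{eqDepth}
      \Gamma_{j+1}(F) = 0.
    \end{equation}
    Multiplication by $G$ on $\R_j[U]_{\gen{\mm_j,U}}$ is a flat
    resolution of $\R_{j+1}$ over $\R_j$. So we also obtain
    \begin{equation} \label{eqTor}
      \Gamma_j(F) = 0 \quad \Longrightarrow \quad
      \Tor_i^{\R_j}\bigl(M_j(F),\R_{j+1}\bigr) = 0 \text{ for all } i > 0.
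    \end{equation}

    Every finitely generated ideal of $\R[X_1 \upto X_q]$ is generated by
    a system $F$, which is active from some stage on.
    By~\eqref{eqDepth} there is a~$j$ with $\Gamma_l(F) = 0$ for all
    $l \ge j$. Take a resolution of $M_j(F)$ by finitely generated free
    $\R_j[X_1 \upto X_q]$-modules. By~\eqref{eqTor} and induction, it
    remains a resolution after tensoring with any $\R_l$, $l \ge j$, and
    hence after tensoring with $\R$. So $\gen{F}$ is finitely presented
    over $\R[X_1 \upto X_q]$, and $\R$ is stably coherent.

    For $q = 0$, the same resolution shows that
    \[
      \Ext^i_\R\bigl(\R/\gen{F},\R\bigr) = \varinjlim_{l \ge j}
      \Ext^i_{\R_l}\bigl(M_l(F),\R_l\bigr).
    \]
    The right side vanishes for $i > d$ by local duality, because $\R_l$
    is Gorenstein of dimension $d+1$ and $\Gamma_l(F) = 0$. Since
    finitely presented modules are filtered by cyclic ones, $\R$ is
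    Gorenstein with $\delta(\mm) \le d$. Finally, $F_0$ is active from
    the start and $\Gamma_0(F_0) = 0$. So the Koszul complex of
    $x_1 \upto x_d$ remains acyclic over $\R$, and these elements
    generate an ideal of grade~$d$. By Lemma~\ref{lBass},
    $\dep(\R) = d$.

  \item[\eqref{tEb}] Write $\pp_j := \pp \cap \R_j$, and choose~$j_0$
    such that $\pp_j \ne \mm_j$ for $j \ge j_0$. If $y_j \notin \pp$,
    then $u_j \in (\R_j)_{\pp_j}$, so
    $(\R_{j+1})_{\pp_{j+1}} = (\R_j)_{\pp_j}$. It therefore suffices to
    show that~$\pp$ contains~$y_j$ for only finitely many~$j$.

    For $j \ge j_0$, let $Y_j$ be the sequence of those~$y_l$ with
    $j_0 \le l < j$ that lie in~$\pp$. We show by induction that $Y_j$ is
    a regular sequence in $(\R_j)_{\pp_j}$, which bounds its length by
    $d+1$. If $y_j \notin \pp$, neither the sequence nor the local ring
    changes. If $y_j \in \pp$, then also $z_j = u_j y_j \in \pp$. By
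    (C2) and~(C4), the sequence $Y_j,z_j,y_j$ is regular in
    $(\R_j)_{\pp_j}$. It is then regular in the localization of
    $\R_j[U]$ at the preimage of $\pp_{j+1}$. The sequence
    $y_j U - z_j,Y_j,y_j$ has the same length and generates the same
    ideal of this Noetherian local ring, so it is regular, too. Hence
    $Y_{j+1} = (Y_j,y_j)$ is regular in $(\R_{j+1})_{\pp_{j+1}}$.

  \item[\eqref{tEc}] Set $\bS := \R[X_1 \upto X_{d-1}]$ and
    $\bS_j := \R_j[X_1 \upto X_{d-1}]$. By \eqref{tEa} and~(G3),
    $\dim(\bS) \ge 2d - 1$. Suppose that $\bS$ has a chain of primes of
    length~$2d$. For large~$j$ their contractions to $\bS_j$ are
    distinct. Since $\dim(\bS_j) = 2d$, the contracted chain is
    saturated, and its largest member contains $\mm_j$. So the largest
    member of the original chain contains~$\mm$.

    Let $\fQ$ be the first member containing~$\mm$. Since
    $\dim(\bS/\mm \bS) = d - 1$, at least $d+1$ members precede it. Let
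    $\fP$ be the one immediately before $\fQ$. Then $\hgt(\fP) \ge d$,
    while primes of $\bS$ lying over~$0$ have height at most $d-1$. So
    $\pp := \fP \cap \R$ is neither~$0$ nor~$\mm$.

    Write $\fP_j$ and $\fQ_j$ for the contractions to $\bS_j$, and
    fix~$i$ as in~\eqref{tEb}. For $j \ge i$, the ideals $\fP_i$ and
    $\fP_j$ generate the same prime of $\R_\pp[X_1 \upto X_{d-1}]$,
    which is a localization of both $\bS_i$ and $\bS_j$. So $\fP_j$ is a
    minimal prime of $\fP_i \bS_j$. A system generating $\fP_i$ is
    active at all large stages. Thus for large~$j$ we have
    \[
      \fP_j \in \Pi_j, \quad \fP_j \cap \R_j \ne 0, \quad \mm_j
      \subseteq \fQ_j \quad \text{and} \quad \hgt(\fQ_j/\fP_j) = 1.
    \]
    By~(C1), the element~$a$ chosen at stage~$j$ lies in $\fP_j$. So by
    (C3) and~(C4), $z_j$ divides~$y_j$ in $(\bS_j/\fP_j)_{\fQ_j}$, and
    hence in the local ring $(\bS/\fP)_\fQ$. But $z_j = u_j y_j$ with
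    $u_j \in \mm \subseteq \fQ$. This forces $z_j = 0$ in
    $(\bS/\fP)_\fQ$, so $z_j \in \fP_j$, contrary to~(C2).

  \item[\eqref{tEd}] The formula in Theorem~\ref{tMain}\eqref{tMainA}
    with $m = d - 1$ holds at~$\mm$ by \eqref{tEa} and~\eqref{tEc}. It
    holds at all other primes~$\pp$ since $\R_\pp$ is Noetherian and
    Gorenstein. So $\R$ is $d$-Gr\"obner.

    Now set $\bS := \R[X_1 \upto X_d]$. The elimination ideal
    $\fP := I \cap \bS$ is the kernel of the map $\bS \to K$,
    $X_i \mapsto x_i/x_0$. The residues of the $x_i/x_0$ with respect
    to~$v$ are algebraically independent over $k = \R/\mm$, so
    $\fP \subseteq \fQ := \mm \bS$. Suppose that $I$ has a finite
    Gr\"obner basis. Then $M := \bS/\fP$ is finitely presented. The ring
    $\bS_\fP$ is a localization of $K[X_1 \upto X_d]$ at a maximal
    ideal, so $\Ext^d(M,\bS)$ is nonzero at $\fP$, and hence at $\fQ$.
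    Since $x_0 \in \fQ$ acts injectively on $M$, \eqref{eqJump} gives
    $\delta(\fQ) > d$. But $\delta(\fQ) = \delta(\mm) = d$ by
    Lemma~\ref{lPolynomial}, a contradiction. \qedhere
  \end{enumerate}
\end{proof}

By parts \eqref{tMainA} and~\eqref{tMainC} of Theorem~\ref{tMain} and by
Theorem~\ref{tJaffard}, the ring $\R$ has Krull dimension~$d$ and
valuative dimension greater than~$d$. As an overring of
$k[x_0 \upto x_d]$, it has valuative dimension exactly $d+1$. The case
$d = 1$ already disproves the leading terms ideals conjecture, with a
one-dimensional ring between $k[x_0,x_1]$ and $k(x_0,x_1)$ and an ideal
generated by two linear polynomials. For general~$d$, the example shows
that the number $d+1$ in Theorem~\ref{tMain}\eqref{tMainC} cannot be
lowered.

For rings that are not finitely presented over a stably coherent
Gorenstein ring, we only have the criterion of
Corollary~\ref{cGeneral}. In particular, we do not know whether the
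Krull dimension and the valuative dimension agree for every Gr\"obner
ring.

\end{document}
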